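# A counting proof that constant-rate placement delivery arrays need superlinear subpacketization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shangguan, Zhang and Ge proved that a placement delivery array with constant rate and constant memory ratio cannot have subpacketization linear in the number of users. Their proof quotes the (6,3)-theorem of Ruzsa and Szemerédi, which contains all the difficulty. We give a half-page proof from first principles. Each symbol of the array spans an almost blank rectangle, and we count the cells that a few of these rectangles can cover. The argument uses no regularity lemma, energy, entropy, convexity or limit object, and it proves the (6,3)-theorem too. A separate short argument recovers Fox's bound for triangle removal, the best one known.

## 1. Introduction

Consider an array in which each cell is either blank or filled with a symbol. Call the array *admissible* if it has the following property.

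> **(A)** If two distinct cells $(x,y)$ and $(x',y')$ hold the same symbol, then $(x,y')$ and $(x',y)$ are blank.

In particular, no symbol occurs twice in a row or in a column.

A *$(K,F,Z,S)$ placement delivery array* (PDA) is an admissible $F\times K$ array with $S$ symbols and exactly $Z$ blanks in each column. This is the definition of Yan, Cheng, Tang and Chen [2]; property (A) is equivalent to conditions C2 and C3 of [1]. A PDA describes a coded caching scheme with $K$ users, $F$ packets per file, memory ratio $M/N=Z/F$ and rate $S/F$.

Our subject is the main impossibility theorem of Shangguan, Zhang and Ge [1, Theorem III.3].

**Theorem 1.** *Fix $R>0$ and $0\le\mu<1$. For $(K,F,Z,S)$-PDAs with $S/F\le R$ and $Z/F\le\mu$, we have $F/K\to\infty$ as $K\to\infty$. In particular, $F$ cannot grow linearly with $K$.*

The condition $\mu<1$, implicit in [1], excludes the entirely blank array.

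### Previous proofs

The proof in [1] turns the array into a hypergraph and quotes the (6,3)-theorem: a 3-uniform hypergraph on $n$ vertices, in which no six vertices contain three edges, has $o(n^2)$ edges. The proofs of that theorem known to me are of three kinds.

1. **Regularity.** Ruzsa and Szemerédi [3] iterated an early form of Szemerédi's regularity lemma. The textbook proof [5, 8] takes a regular partition [4], cleans the graph, and finds a forbidden configuration using the regular pairs that remain. The regularity lemma is itself proved by a mean-square increment; Schrijver [6] gives a short version.

2. **Entropy increment.** Fox [7] avoided the regularity lemma and obtained the best known bound, $n^2\,2^{-\Omega(\log^* n)}$. Conlon and Fox [8] simplified his proof, using the Frieze–Kannan weak regularity lemma [12], a counting lemma and a defect inequality for $x\log x$. Moshkovitz and Shapira [9] derived the same bound from a sparse regular approximation lemma.

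3. **Limit arguments.** Tao [10] and Elek and Szegedy [11] pass to an infinite probability space and use measure theory.

### What is new

Section 2 proves Theorem 1 and the (6,3)-theorem by counting cells. To my knowledge this proof is new.

The finite proofs above measure progress by a convex function of the densities of blocks, and they need a defect inequality to show that it grows. We measure progress by *the number of cells in a union of rectangles*, and the rectangles are supplied by the symbols themselves. As a result, we never approximate the array or define a notion of pseudorandomness. We need no counting lemma, no defect inequality and no control of the sizes of the parts.

Three ideas are inherited.

- Refining a partition until a bounded quantity can grow no further is Szemerédi's scheme [4].
- Ignoring a symbol in a class where it is rare is a step in the regularity proof of the induced matching theorem [3, 5].
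- Using almost empty sub-blocks to drive the refinement is Fox's idea of shattering [7].

Section 2 is complete by itself. Section 3 is a quantitative supplement: it reproves Fox's bound by covering, but does not improve it. Section 4 records the constructions of [1] for completeness.

## 2. The proof

Define $t_0=0$ and $t_{i+1}=t_i+4^{t_i}$.

**Theorem 2.** *Let $0<\varepsilon<1$, $k=\lfloor\varepsilon^{-3}\rfloor$ and $n\ge t_k/\varepsilon$. An admissible $n\times n$ array with at most $n$ symbols has fewer than $4\varepsilon n^2$ filled cells.*

**Proof.** Suppose that at least $4\varepsilon n^2$ cells are filled. For a symbol $s$, let $A_s$ be the set of rows containing $s$, and $B_s$ the set of columns containing $s$. By (A),

$$\text{every filled cell of the rectangle } A_s\times B_s \text{ holds } s. \tag{1}$$

Say that a set $D$ of symbols *covers* the cells of $\bigcup_{s\in D}A_s\times B_s$.

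> **Claim.** If $|D|\le\varepsilon n$, then by adding at most $4^{|D|}$ symbols to $D$ we can cover at least $\varepsilon^3n^2$ new cells.

Put two rows in the same class if they contain the same symbols of $D$, and do the same for columns. A *block* is a product $P\times Q$ of a row class and a column class. There are at most $4^{|D|}$ blocks, and each is either wholly covered or wholly uncovered.

Call a filled cell, with symbol $s$ and block $P\times Q$, *good* if

$$s\notin D,\qquad |A_s\cap P|\ge\varepsilon|P|,\qquad |B_s\cap Q|\ge\varepsilon|Q|.$$

Each of these conditions fails for at most $\varepsilon n^2$ filled cells. For the first, this is because a symbol occurs at most $n$ times. For the second, a pair $(s,P)$ violating it accounts for $|A_s\cap P|<\varepsilon|P|$ cells, and the sum of $\varepsilon|P|$ over all pairs $(s,P)$ is at most $\varepsilon n^2$. The third is symmetric. So at least $\varepsilon n^2$ cells are good, and the blocks containing good cells have total size at least $\varepsilon n^2$.

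In each such block $P\times Q$, choose one good cell and add its symbol $s$ to $D$. By (1) the chosen cell was uncovered, so the whole block was uncovered. Now at least
$$|A_s\cap P|\,|B_s\cap Q|\ge\varepsilon^2|P||Q|$$
of its cells are covered. Summing over these blocks proves the claim.

Start from $D=\varnothing$. After $i\le k$ applications of the claim we have $|D|\le t_i\le\varepsilon n$, so we can apply it $k+1$ times. This covers at least $(k+1)\varepsilon^3n^2>n^2$ cells, a contradiction. ∎

**Proof of Theorem 1.** The PDA has $e\ge(1-\mu)KF$ filled cells. Some row therefore contains at least $(1-\mu)K$ distinct symbols, so $(1-\mu)K\le S\le RF$. Hence $n=\max(K,F,S)$ satisfies $K\le n\le LF$, where $L=\max(1,R/(1-\mu))$. It follows that

$$\frac KF\le\frac{L^2}{1-\mu}\cdot\frac e{n^2}. \tag{2}$$

Pad the array with blanks to size $n\times n$. By Theorem 2, the right side of (2) tends to $0$ as $K\to\infty$. ∎

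**The (6,3)-theorem also follows.** Take a 3-uniform hypergraph on $n\ge 6$ vertices in which no six vertices contain three edges. If two edges share two vertices, then no third edge meets their union. Deleting all such pairs of edges removes at most $n/2$ edges. For each remaining edge, and each ordering $x,y,z$ of it, write $z$ in the cell $(x,y)$. No cell is filled twice.

Suppose distinct cells $(x,y)$ and $(x',y')$ hold $z$. If they come from the same edge, then $(x,y')$ and $(x',y)$ are diagonal cells, which are blank. Otherwise their two edges span five vertices, and a filled cell at $(x,y')$ or $(x',y)$ would give a third edge using at most one more vertex. So the array is admissible, and Theorem 2 shows that there are $o(n^2)$ edges.

## 3. Supplement: the best known bound

The threshold in Theorem 2 is a tower of twos of height $O(\varepsilon^{-3})$. To reduce the height to $O(\log(1/\varepsilon))$, we measure progress multiplicatively. The argument gives the full triangle removal lemma.

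In this section $V$ is a set of size $n$, and a *graph* is a symmetric subset $G\subseteq V^2$, with loops allowed. Pairs and triangles are ordered: a *triangle* is a triple $(x,y,z)$ with $(x,y),(y,z),(x,z)\in G$. We write $N(z)$ for the neighbourhood of $z$ in $G$. A *block* of a partition of $V$ is a product of two parts, possibly equal.

**Theorem 3** (Fox [7]). *For $0<\varepsilon\le1/2$ there is $\delta>0$, with $1/\delta$ at most a tower of twos of height $O(\log(1/\varepsilon))$, such that every graph with at most $\delta n^3$ triangles can be made triangle-free by deleting at most $\varepsilon n^2$ pairs.*

The next lemma takes the place of weak regularity and the counting lemma in [8]. Its greedy step is in the spirit of the Kleitman–Winston algorithm [13].

**Lemma 4.** *Let $0<\eta<1$, let $d$ be a positive integer, and let $G$ have at most $\eta^2n^3/d$ triangles. There are a partition of $V$ into at most $2^{d+2^d}$ parts and a graph $H$, which is a union of its blocks, such that $|G\setminus H|\le5\eta n^2$ and $H$ has at most $n^3/(\eta^2d)$ triangles.*

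**Proof.** Call $z$ *light* if $|G\cap N(z)^2|\le\eta n^2/d$. The sum of $|G\cap N(z)^2|$ over all $z$ is the number of triangles, so all but at most $\eta n$ vertices are light.

Start with $U=\varnothing$. While some light $z$ has $|N(z)^2\setminus U|>n^2/d$, add $N(z)^2$ to $U$. This stops after at most $d$ steps, so $|G\cap U|\le\eta n^2$. The chosen neighbourhoods split $V$ into at most $2^d$ classes, and $U$ is a union of products of classes.

For light $z$, let $N^*(z)$ be the union of the classes $P$ with $|N(z)\cap P|\ge\eta|P|$. For other $z$, let $N^*(z)=\varnothing$. Put

$$H=\{(x,y)\in V^2\setminus U:\ x\in N^*(y),\ y\in N^*(x)\}.$$

Partition the vertices $x$ according to their class and the set $N^*(x)$. There are at most $2^{d+2^d}$ parts, and $H$ is a union of blocks of this partition.

The light vertices contribute at most $\eta n^2$ to $\sum_z|N(z)\setminus N^*(z)|$, and so do the others. Hence
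$$|G\setminus H|\le|G\cap U|+2\sum_z|N(z)\setminus N^*(z)|\le5\eta n^2.$$

If $(x,y,z)$ is a triangle of $H$, then $z$ is light and $(x,y)\in N^*(z)^2\setminus U$. This set is a union of products of classes, and $N(z)^2$ fills at least an $\eta^2$ fraction of each. Therefore
$$|N^*(z)^2\setminus U|\le\eta^{-2}|N(z)^2\setminus U|\le n^2/(\eta^2d).$$
Summing over $z$ finishes the proof. ∎

**Proof of Theorem 3.** Set $k=\lceil\log_{4/3}(2/\varepsilon)\rceil$, $\eta=\varepsilon/(14k)$, $m_0=1$ and

$$d_i=\lceil4m_i^3/\eta^5\rceil,\qquad m_{i+1}=m_i\,2^{d_i+2^{d_i}},\qquad\delta=\eta^2/d_{k-1}.$$

Since $d_{i+1}\le d_0m_{i+1}^3\le2^{2^{2^{d_i}}}$, the number $1/\delta$ obeys the stated bound. Let $G$ have at most $\delta n^3$ triangles.

*Nested graphs.* Let $H_0=V^2$ and $\mathcal P_0=\{V\}$. For $0\le i<k$, apply Lemma 4 to $G$ with $d=d_i$. Intersect the resulting graph with $H_i$ to obtain $H_{i+1}$. Take the common refinement of the resulting partition and $\mathcal P_i$ to obtain $\mathcal P_{i+1}$. Then:

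- $\mathcal P_i$ has at most $m_i$ parts, and $H_i$ is a union of its blocks;
- $H_{i+1}$ has at most $\frac14(\eta n/m_i)^3$ triangles;
- $|G\setminus H_k|\le5k\eta n^2$.

*Weights.* For a pair $p$, let $\rho_i(p)$ be the density of $H_{i+1}$ in the block of $\mathcal P_i$ containing $p$. For $p\in H_j$, put $w_j(p)=\prod_{i<j}\rho_i(p)^{-1}$.

On a block $B\subseteq H_j$ of $\mathcal P_j$, both $w_j$ and $\rho_j$ are constant. So the total $w_{j+1}$-weight of $B\cap H_{j+1}$ either is zero or equals the total $w_j$-weight of $B$. By induction, $\sum_{p\in H_k}w_k(p)\le n^2$.

Call $p\in H_k$ *heavy* if $w_k(p)\ge(4/3)^k$. There are at most $(3/4)^kn^2\le\varepsilon n^2/2$ heavy pairs.

*Deletion.* Call a vertex *exceptional* if, for some $i<k$, its part in $\mathcal P_i$ has size less than $\eta n/m_i$. There are at most $k\eta n$ such vertices. Delete from $G$ the pairs outside $H_k$, the pairs containing an exceptional vertex, and the heavy pairs. This symmetric set has size at most
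$$(5k\eta+2k\eta+\varepsilon/2)n^2=\varepsilon n^2.$$

Suppose that a triangle $(x,y,z)$ survives. Fix $i<k$, and choose a uniformly random triple from the product of the parts of $\mathcal P_i$ containing $x$, $y$ and $z$. This product has size at least $(\eta n/m_i)^3$, so the triple is a triangle of $H_{i+1}$ with probability at most $1/4$. The expected number of its three pairs lying in $H_{i+1}$ is therefore

$$\rho_i(x,y)+\rho_i(y,z)+\rho_i(x,z)\le2+\tfrac14.$$

By the AM–GM inequality, the product of these three densities is at most $(3/4)^3$. Multiplying over $i<k$ gives
$$w_k(x,y)\,w_k(y,z)\,w_k(x,z)\ge(4/3)^{3k}.$$
So one of the three pairs is heavy and was deleted, a contradiction. ∎

**Corollary 5.** *Under the hypotheses of Theorem 1, $F\ge c_{R,\mu}\,K\,2^{c\log^*K}$, where $c>0$ is absolute and $c_{R,\mu}>0$ depends only on $R$ and $\mu$.*

**Proof.** Take the padded $n\times n$ array from the proof of Theorem 1. Form a graph on $3n$ vertices representing rows, columns and symbols, adding unused symbols if necessary. For each of the $e$ filled cells, join its row, column and symbol in a triangle.

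These triangles are edge-disjoint, and by (1) there are no others. So there are $6e\le6n^2$ ordered triangles, and Theorem 3 gives $e\le\varepsilon(3n)^2$ whenever $n\ge1/\delta$. Thus $e/n^2=O(2^{-c\log^*n})$ for an absolute $c>0$. Now use (2) and $n\ge K$. ∎

## 4. The constructions

The paper [1] also gives two families of PDAs. We verify them directly from (A). The constructions and the ideas in these checks are those of [1], and no novelty is claimed. By symmetry, it suffices to show that if $(x,y)$ and $(x',y')$ hold the same symbol and $(x,y')$ is filled, then $(x,y)=(x',y')$.

**Subsets.** Let $a+b\le n$. Rows are the $a$-subsets $A$ of $[n]$, and columns are the $b$-subsets $B$. Write $A\cup B$ in the cell $(A,B)$ when $A\cap B=\varnothing$.

If $A\cup B=A'\cup B'$ and $A\cap B'=\varnothing$, then $B'\subseteq B$, so $B'=B$ and $A'=A$. This gives a PDA with parameters
$$\left(\tbinom nb,\ \tbinom na,\ \tbinom na-\tbinom{n-b}a,\ \tbinom n{a+b}\right).$$

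**Words.** Let $q\ge2$ and $1\le t\le m$. Rows are the words $a\in\mathbb Z_q^m$. Columns are the pairs $(T,b)$, where $T$ is a $t$-subset of $[m]$ and $b\in\mathbb Z_q^T$. Fill the cell when $a_i\ne b_i$ for all $i\in T$. Its symbol is $(c,v)$, where $c$ is $a$ overwritten by $b$ on $T$, and $v$ lists the differences $a_i-b_i$ in increasing order of $i\in T$.

Suppose $(a;T,b)$ and $(a';T',b')$ both hold $(c,v)$, and $(a;T',b')$ is filled. Then $a$ differs from $c$ throughout $T'$, so $T'=T$. Since $c$, $v$ and $T$ determine the cell, the two cells coincide. This gives a PDA with parameters
$$\left(\tbinom mtq^t,\ q^m,\ q^m-q^{m-t}(q-1)^t,\ q^m(q-1)^t\right).$$
For fixed $q$ and $t\ge2$, the rate and memory ratio are constant, and $F=\exp(O(K^{1/t}))$ is subexponential.

## References

[1] C. Shangguan, Y. Zhang and G. Ge, Centralized coded caching schemes: A hypergraph theoretical approach, *IEEE Trans. Inform. Theory* 64 (2018). Numbering follows arXiv:1608.03989.

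[2] Q. Yan, M. Cheng, X. Tang and Q. Chen, On the placement delivery array design for centralized coded caching scheme, *IEEE Trans. Inform. Theory* 63 (2017).

[3] I. Z. Ruzsa and E. Szemerédi, Triple systems with no six points carrying three triangles, *Colloq. Math. Soc. János Bolyai* 18 (1978), 939–945.

[4] E. Szemerédi, Regular partitions of graphs, *Colloq. Internat. CNRS* 260 (1978), 399–401.

[5] J. Komlós and M. Simonovits, Szemerédi's regularity lemma and its applications in graph theory, in *Combinatorics, Paul Erdős is Eighty*, Vol. 2 (1996), 295–352.

[6] A. Schrijver, A Pythagoras proof of Szemerédi's regularity lemma, arXiv:1212.3499.

[7] J. Fox, A new proof of the graph removal lemma, *Ann. of Math.* 174 (2011), 561–579.

[8] D. Conlon and J. Fox, Graph removal lemmas, in *Surveys in Combinatorics 2013*; arXiv:1211.3487.

[9] G. Moshkovitz and A. Shapira, A sparse regular approximation lemma, *Trans. Amer. Math. Soc.* 371 (2019); arXiv:1610.02676.

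[10] T. Tao, A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma, *J. Anal. Math.* 103 (2007); arXiv:math/0602037.

[11] G. Elek and B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, *Adv. Math.* 231 (2012), 1731–1772.

[12] A. Frieze and R. Kannan, Quick approximation to matrices and applications, *Combinatorica* 19 (1999), 175–220.

[13] D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982), 167–172.
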